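\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ad}{\mathrm{Ad}}
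\newcommand{\add}{\mathrm{add}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Simple transitive $2$-representations and perverse sheaves]
{Simple transitive $2$-representations of Soergel bimodules come from the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every simple transitive $2$-representation of the $2$-category of Soergel bimodules over the coinvariant algebra of a Weyl group is obtained by applying projective functors to a simple holonomic module over the corresponding semisimple Lie algebra. If the Weyl group is irreducible, this module can be chosen to correspond to an intersection cohomology complex of geometric origin on the flag variety.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

An abstract classification raises the question of which objects on the list occur in the situation that the axioms were meant to describe. For the $2$-category $\cS$ of Soergel bimodules of a Weyl group $W$, that situation is the action of projective functors on modules over a semisimple Lie algebra $\g$, see \cite{BG,So}.

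Simple highest weight modules give rise to the {\em cell $2$-representations} of \cite{MM1}. These are {\em simple transitive} in the sense of \cite{MM5}, and in type $A$ there are no others. Mackaay and Mazorchuk \cite{MaMa} discovered an additional simple transitive $2$-representation for a subquotient of $\cS$ in type $B_2$, which they built as an orbit category. Their construction gives non-cell $2$-representations of $\cS$ itself in type $G_2$, see \cite{KMMZ}.

The classification for all Weyl groups was completed in \cite{MMMTZ}, using the description of Lusztig's asymptotic categories in \cite{BFO}. For irreducible $W$, and away from three exceptional cells, the parameters are a two-sided cell, a subgroup of the finite group which Lusztig attaches to this cell, and a class in the Schur multiplier of this subgroup. Many of these parameters are invisible in category $\mathcal{O}$. For example, the cell of $E_8$ with group $S_5$ carries $27$ simple transitive $2$-representations, while only seven of the nineteen conjugacy classes of subgroups come from left cells.

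In the other direction, Mackaay, Mazorchuk and Miemietz \cite{MMM} attach a $2$-representation to an arbitrary simple $\g$-module $L$ and conjecture that it is simple transitive. For the trivial central character it is
\begin{displaymath}
\mathbf{Y}^L=\add\{\theta_w\, L\,:\,\theta_w\in\cJ\},
\end{displaymath}
where the $\theta_w$ are the indecomposable projective functors and $\cJ$ is the maximal two-sided cell which does not annihilate $L$.

In the present paper we show that the whole abstract list occurs. {\em Every simple transitive $2$-representation of $\cS$ is equivalent to $\mathbf{Y}^L$, for some simple holonomic module $L$. If $\g$ is simple, then $L$ can be chosen regular holonomic and of geometric origin}, see Theorem~\ref{main}. Thus, just as cell $2$-representations come from intersection cohomology complexes of Schubert varieties, all simple transitive $2$-representations for irreducible $W$ come from intersection cohomology complexes on the flag variety, including those with a non-trivial cocycle. We do not address the conjecture of \cite{MMM} itself, and for non-simple $\g$ we do not claim regularity.

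The proof has three steps. First, we realize the $2$-representation on Whittaker modules which are equivariant for a finite group. This step rests on a theorem of Losev \cite{Lo} and is close to the work of Losev and Ostrik \cite{LO}. Next, we remove the irregular singularities by an integration over $\Gm$, a version of the passage from the Whittaker model to the Kirillov model, cf. \cite{Ga}. Finally, we remove the finite group. Forgetting the equivariance would change the $2$-representation. Instead we convert it into monodromy along a curve and integrate over this curve against a general rank one local system. The main point is that this operation is fully faithful and preserves simple objects. It is inspired by Katz's middle convolution \cite{Ka}, and uses generic vanishing on tori \cite{LS,GL} and Mochizuki's semisimplicity theorem \cite{Mo}.

Section~\ref{s2} contains the preliminaries. The equivariant Whittaker model is constructed in Section~\ref{s3}. In Section~\ref{s4} we prove a criterion for a direct image along a curve to be fully faithful. Theorem~\ref{main} is stated and proved in Section~\ref{s5}.

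\section{Generalities on $2$-representations and Lie algebra modules}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

The ground field is $\CC$. Let $\g$ be a semisimple Lie algebra with adjoint group $G$, flag variety $\cB$ and Weyl group $W$. Let $U$ be its enveloping algebra, $Z$ the center of $U$ and $\z\subset Z$ the annihilator of the trivial module. If $\Gamma$ is a finite group with a homomorphism to $G$, a {\em $(\g,\Gamma)$-module} is a $\g$-module with an action of $\Gamma$ such that $kxk^{-1}=\Ad(k)x$, for $k\in\Gamma$ and $x\in\g$.

We identify one-object $2$-categories with monoidal categories. An {\em embedding} is an exact and fully faithful functor which sends simple objects to simple objects.

\subsection{Soergel bimodules as Harish-Chandra bimodules}\label{s2.2}

A {\em Harish-Chandra bimodule} is a finitely generated $U$-$U$-bimodule on which the adjoint action integrates to a rational action of $G$. The Harish-Chandra homomorphism identifies the completion of $Z$ at $\z$ with the completed symmetric algebra of a Cartan subalgebra. Let $I\subset Z$ be the kernel of the resulting map onto the coinvariant algebra. Let $\cH$ be the category of Harish-Chandra bimodules annihilated by $I$ on both sides. It is monoidal with respect to $\otimes_U$.

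By \cite{BG,So}, the category $\cH$ is a finite abelian category with indecomposable projective objects $\theta_w$, $w\in W$, where $\theta_1=U/IU$. Its projective objects form a monoidal category equivalent to that of Soergel bimodules over the coinvariant algebra. We take this as our model of $\cS$. The functors $N\mapsto\theta_wN:=\theta_w\otimes_UN$ are the indecomposable projective functors on $U/IU$-modules. They are exact. In the same way $\cS$ acts on $(\g,\Gamma)$-modules annihilated by $I$.

The top of $\theta_1$ is the trivial bimodule. The trivial module is annihilated by all $\theta_w$ with $w\neq1$, and it is the only simple $U/IU$-module with this property. Indeed, the quotient of $\theta_1$ by the images of all maps from these $\theta_w$ has only trivial composition factors, so it is finite dimensional.

\subsection{$2$-representations}\label{s2.3}

We use the terminology of \cite{MM1,MM5}. A finitary $2$-representation $\bM$ of $\cS$ is simple transitive if it is non-zero and has no $\cS$-stable ideals other than $0$ and $\bM$. Its {\em apex} is the unique maximal two-sided cell $\cJ$ which does not annihilate it. We write $\oM$ for the abelianization, in which $\bM$ is the subcategory of projective objects. For such $\bM$ we need two facts.
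\begin{enumerate}[(R1)]
\item There is an algebra $A$ in $\cH$ such that $\oM$ is equivalent, as a $2$-representation, to the category of right $A$-modules in $\cH$, see \cite[Section~4]{MMMT}.
\item For $\theta\in\cJ$ and $Y\in\oM$, the object $\theta Y$ is projective, see \cite[Theorem~2]{KMMZ} (Theorem~11 in the arXiv version).
\end{enumerate}
By transitivity, $\bM=\add\{\theta A:\theta\in\cJ\}$. Further, $\Hom_{\cH}(\theta_w,A)=\Hom_{\bM}(\theta_wA,A)$ vanishes unless $\theta_w\leq_J\cJ$.

\subsection{Cells and nilpotent orbits}\label{s2.4}

The associated variety of the top of $\theta_w$ is the closure of a nilpotent orbit $\OO_{\cJ}$ which depends only on the two-sided cell $\cJ$ of $\theta_w$. If $\cJ'<_J\cJ$, then $\OO_{\cJ'}$ lies in the boundary $\partial\OO_{\cJ}$. These are results of Joseph and of Barbasch and Vogan, see \cite[Sections~2 and~6]{LO}. Hence the algebra $A$ above, and every right $A$-module in $\cH$, is supported on $\overline{\OO}_{\cJ}$.

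Let $\g$ be simple. Lusztig's group of $\cJ$ is a quotient of the component group of the centralizer in $G$ of an element of $\OO_{\cJ}$. We use the classification only through the following consequence.
\begin{enumerate}[(R1)]\setcounter{enumi}{2}
\item If this component group has order at most two, then every simple transitive $2$-representation with apex $\cJ$ is a cell $2$-representation.
\end{enumerate}
Indeed, by \cite[Section~8]{MMMTZ}, there is only one such $2$-representation if Lusztig's group is trivial or $\cJ$ is exceptional, and there are two otherwise. In the latter case $\cJ$ contains two left cells with non-isomorphic cell modules, see \cite{Lu}.

\subsection{Holonomic and geometric modules}\label{s2.5}

We use the standard formalism of algebraic holonomic $D$-modules, see \cite{HTT}. For a holonomic complex $\cE$ on $X$, we denote by $H^i(X,\cE)$ the $i$-th cohomology of its direct image to a point.

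Let $T$ be a smooth affine variety, possibly a point. By \cite{BB1}, modules over $D(T)\otimes U/\z U$ are the same as quasi-coherent $D$-modules on $T\times\cB$. The $D$-modules corresponding to $L$ and $N$ are denoted by $\cL$ and $\cN$. We call a $D(T)\otimes U$-module {\em holonomic} if it has a finite filtration whose quotients are annihilated by $\z$ and correspond to simple holonomic $D$-modules. We call it {\em geometric} if, in addition, these $D$-modules are regular and correspond to perverse sheaves of geometric origin in the sense of \cite[6.2.4]{BBD}. Both classes are closed under subquotients and extensions. All modules in the principal block of category $\mathcal{O}$, for any Borel subalgebra, are geometric.

\section{Simple transitive $2$-representations and Whittaker modules}\label{s3}

\subsection{Choice of a Lagrangian subspace}\label{s3.1}

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$ and $Q$ its centralizer in $G$. Let $\lambda:\Gm\to G$ be the cocharacter given by $h$ and $\g=\bigoplus_i\g(i)$ the corresponding grading. The element $\zeta:=\lambda(-1)$ is central in $Q$. Let $\chi\in\g^*$ be dual to $e$ under the Killing form. Then $\chi([x,y])$ is a $Q$-invariant symplectic form on $\g(-1)$.

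\begin{lemma}\label{lemnu}
Assume that $\g$ is simple and $|\pi_0(Q)|>2$. Then $Q$ has a cocharacter $\nu$ such that $\nu(-1)=\zeta$ and the centralizer of $\nu$ meets every component of $Q$.
\end{lemma}

\begin{proof}
If $e$ is even, then $\zeta=1$ and we take $\nu$ trivial. Type $A$ does not occur, as $Q$ is then connected.

Let $\g$ be orthogonal or symplectic. Write the natural module as $\bigoplus_iV_i\otimes S_i$, where $S_i$ is the simple $\mathfrak{sl}_2$-module of dimension $i$. The spaces $V_i$ are symplectic for one parity of $i$ and orthogonal for the other. The group $Q$ is the image of the determinant one subgroup of the product of their isometry groups. Let $\nu$ act with weights $\pm1$ on each symplectic $V_i$ and trivially on each orthogonal $V_i$. Then $\nu(-1)$ and $\lambda(-1)$ agree on the natural module up to an overall sign. Moreover, $\nu$ commutes with the orthogonal factors, which account for all components of $Q$.

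Let $\g$ be exceptional and $e$ not even. By the tables in \cite[Section~13.1]{Ca} and \cite{LT}, the algebra $\g$ has type $E_8$ and $e$ has type $E_7(a_5)$ or $D_4(a_1)+A_1$. The group $Q^\circ$ is then semisimple with $k=1$ or $k=3$ factors of type $A_1$, respectively, and $Q$ permutes these factors transitively. Let $T$ be a maximal torus of $Q$. The element $e$ is distinguished, hence even, in the Levi subgroup $Z_G(T)$. So $\zeta$ lies in the center of $Z_G(T)$. This center is connected, since $G$ is adjoint, and therefore equals $T$.

Thus $\zeta$ is a non-trivial $Q$-fixed element of the center of $Q^\circ$, which is a quotient of $\{\pm1\}^k$. It must be the image of $(-1,\dots,-1)$. For $k=3$ this follows because taking invariants of a group of order three is exact on abelian $2$-groups. Let $\nu$ be the sum of the simple coroots of $Q^\circ$, for a Borel subgroup containing $T$. Then $\nu(-1)=\zeta$. The common normalizer of $T$ and this Borel subgroup fixes $\nu$ and meets every component of $Q$.
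\end{proof}

\begin{lemma}\label{lemlag}
For any semisimple $\g$, there is a finite subgroup $K\subset Q$ which meets every component of $Q$ and preserves a Lagrangian subspace $\mathfrak{l}\subset\g(-1)$. In the situation of Lemma~\ref{lemnu}, we may assume that $\nu$ commutes with $K$ and preserves $\mathfrak{l}$.
\end{lemma}

\begin{proof}
We may assume that $\g$ is simple. Every complex linear algebraic group has a finite subgroup meeting all its components, see \cite[Lemme~5.11]{BS}. If $|\pi_0(Q)|\leq2$, we can take $K$ cyclic. Its image lies in a Borel subgroup of $\mathrm{Sp}(\g(-1))$, so it preserves a Lagrangian subspace. Otherwise choose $K$ in the centralizer of $\nu$. As $\nu(-1)=\zeta$, all weights of $\nu$ on $\g(-1)$ are odd, and we let $\mathfrak{l}$ be the sum of the positive weight spaces.
\end{proof}

From now on $K$ and $\mathfrak{l}$ are chosen in this way.

\subsection{Finite $W$-algebras}\label{s3.2}

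Set $\m=\mathfrak{l}\oplus\bigoplus_{i\leq-2}\g(i)$ and $\m_\chi=\{x-\chi(x):x\in\m\}$. A $\g$-module is called {\em Whittaker} if all elements of $\m_\chi$ act locally nilpotently on it. The finite $W$-algebra is $\cW=(U/U\m_\chi)^{\mathrm{ad}\,\m}$. For a Harish-Chandra bimodule $B$, set $B_\dagger=(B/B\m_\chi)^{\mathrm{ad}\,\m}$. Let $\OO$ be the orbit of $e$. We need the following results.
\begin{enumerate}[(W1)]
\item The functor $\Sk=(U/U\m_\chi)\otimes_{\cW}{}_-$ is an equivalence from $\cW$-modules to Whittaker modules. Its inverse $\Wh$ takes the vectors annihilated by $\m_\chi$, see \cite{Sk}.
\item The functor $B\mapsto B_\dagger$ to $\cW$-$\cW$-bimodules is exact and monoidal. If $N$ is Whittaker, then so is $B\otimes_UN$, and $\Wh(B\otimes_UN)=B_\dagger\otimes_{\cW}\Wh(N)$, see \cite[Section~4]{Gi} and \cite[Section~3]{Lo}.
\item The group $Q$ acts compatibly on $\cW$ and on all $B_\dagger$, extending the obvious action of $K$. The differential of this action is the adjoint action along a homomorphism $\mathrm{Lie}(Q)\to\cW$. Consider the quotient of the category of Harish-Chandra bimodules supported on $\overline{\OO}$ by those supported on $\partial\OO$. Then ${}_\dagger$ induces a fully faithful functor from this quotient to finite dimensional $Q$-equivariant $\cW$-$\cW$-bimodules, whose image is closed under subquotients. See \cite[Theorem~1.3.1 and Subsection~3.5]{Lo}.
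\end{enumerate}
Since $Q=KQ^\circ$, a subbimodule of $B_\dagger$ is $Q$-stable as soon as it is $K$-stable. The same holds for homomorphisms. So we may replace $Q$ by $K$ when we use (W3).

\subsection{The equivariant Whittaker model}\label{s3.3}

Let $\bM$ be a simple transitive $2$-representation with apex $\cJ\neq\{\theta_1\}$, let $A$ be as in (R1), and take $e\in\OO=\OO_{\cJ}$. Note that $e\neq0$.

\begin{lemma}\label{lemhom}
For $\theta\in\cJ$ and $B\in\cH$ supported on $\overline{\OO}$, the natural map
\begin{displaymath}
\Hom_{\cH}(\theta,B)\to\Hom_{\cW\text{-}\cW}(\theta_\dagger,B_\dagger)^K
\end{displaymath}
is bijective.
\end{lemma}

\begin{proof}
Let $I'\subset U$ be the right annihilator of $B$. The bimodule $\overline{\theta}=\theta/\theta I'$ is supported on $\overline{\OO}$. By (W2), we have $\overline{\theta}_\dagger=\theta_\dagger/\theta_\dagger I'_\dagger$ and $B_\dagger I'_\dagger=0$. Hence, by (W3), the right hand side is the space of morphisms from $\overline{\theta}$ to $B$ in the quotient category.

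The top of $\theta$ is not supported on $\partial\OO$, so neither is any non-zero quotient of $\overline{\theta}$. The above space therefore equals $\Hom_{\cH}(\overline{\theta},B/B')=\Hom_{\cH}(\theta,B/B')$, where $B'\subset B$ is the largest subbimodule supported on $\partial\OO$. As $\theta$ is projective and $\Hom_{\cH}(\theta,B')=0$, this is $\Hom_{\cH}(\theta,B)$.
\end{proof}

By (W1) and (W2), Whittaker $A$-modules correspond to modules over the finite dimensional algebra $A_\dagger$.

\begin{proposition}\label{propW}
The algebra $A_\dagger$ is non-zero and semisimple. For every simple $A_\dagger$-module $V$, there is a finite group $\Gamma$ with a homomorphism to $K$ such that
\begin{displaymath}
\Phi(Y):=Y\otimes_A\Sk(V)\cong\Sk(Y_\dagger\otimes_{A_\dagger}V)
\end{displaymath}
defines an embedding of $2$-representations from $\oM$ to $(\g,\Gamma)$-modules.
\end{proposition}

\begin{proof}
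Consider $Y\mapsto Y_\dagger$ as an exact functor from $\oM$ to $K$-equivariant $\cW$-$A_\dagger$-bimodules. For $\theta\in\cJ$, Lemma~\ref{lemhom} gives
\begin{displaymath}
\Hom_{\oM}(\theta A,Y)=\Hom_{\cH}(\theta,Y)=\Hom_{\cW\text{-}A_\dagger}((\theta A)_\dagger,Y_\dagger)^K.
\end{displaymath}
Every object of $\oM$ has a presentation by direct sums of such $\theta A$, so the functor is fully faithful. In particular, $A_\dagger\neq0$.

By (W3), a $K$-stable $\cW$-$A_\dagger$-subbimodule of $Y_\dagger$ has the form $Y'_\dagger$, for some subbimodule $Y'\subset Y$. As $(Y'A)_\dagger=Y'_\dagger$, we may take $Y'$ to be an $A$-submodule. Hence the functor preserves simple objects.

Similarly, a $K$-stable two-sided ideal of $A_\dagger$ has the form $A'_\dagger$, for a two-sided ideal $A'$ of $A$. The morphisms of $\bM$ annihilated by ${}_-\otimes_AA/A'$ form an $\cS$-stable ideal. It is non-zero if $A'\neq0$ and proper if $A'\neq A$. Thus $A'$ is $0$ or $A$. It follows that $A_\dagger$ is semisimple and that $K$ permutes its simple factors transitively.

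Let $K_V\subset K$ be the stabilizer of the factor $\mathrm{End}_{\CC}(V)$. It maps to $\mathrm{PGL}(V)$, and we set $\Gamma=K_V\times_{\mathrm{PGL}(V)}\mathrm{SL}(V)$. By Morita theory, ${}_-\otimes_{A_\dagger}V$ is an equivalence from $K$-equivariant $\cW$-$A_\dagger$-bimodules to those $\Gamma$-equivariant $\cW$-modules on which the kernel of $\Gamma\to K_V$ acts by the same scalars as on $V$. Since $K$ preserves $\m$ and $\chi$, the equivalence $\Sk$ is $\Gamma$-equivariant. So $\Phi$ is an embedding. It commutes with $\cS$ by associativity of the tensor product.
\end{proof}

\section{Direct images along curves}\label{s4}

\subsection{Twisting by a map to $G$}\label{s4.1}

Let $T$ be a smooth affine variety, $\gamma:T\to G$ a morphism and $R$ a $D(T)\otimes U$-module with connection $\nabla$. Define $\gamma\cdot R$ as the same $\CC[T]$-module, with $x\in\g$ acting via $\Ad(\gamma)^{-1}x\in\CC[T]\otimes\g$, and with the connection $\nabla+\gamma^{-1}d\gamma$. The Maurer--Cartan equation and the identity $d(\Ad(\gamma)^{-1}x)=-[\gamma^{-1}d\gamma,\Ad(\gamma)^{-1}x]$ show that this is again a $D(T)\otimes U$-module. The following properties are checked directly.
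\begin{enumerate}[(T1)]
\item $(\gamma\gamma')\cdot R=\gamma\cdot(\gamma'\cdot R)$.
\item For a Harish-Chandra bimodule $B$, the map $b\otimes r\mapsto\Ad(\gamma)^{-1}(b)\otimes r$ is an isomorphism $B\otimes_U(\gamma\cdot R)\cong\gamma\cdot(B\otimes_UR)$. It is natural and compatible with tensor products of bimodules.
\item If $\z R=0$, then $\gamma\cdot R$ corresponds to the direct image of $R$ under the automorphism $(t,y)\mapsto(t,\gamma(t)y)$ of $T\times\cB$.
\end{enumerate}
The de Rham cohomology $H^i_{\dR}(T,\gamma\cdot R)$ is a $\g$-module. By (T2), its formation commutes with projective functors, and it is an $A$-module if $R$ is a $D(T)\otimes A$-module. If $\z R=0$, it corresponds to the cohomology in degree $i-\dim T$ of the direct image along $T\times\cB\to\cB$. By the long exact sequence, it is therefore holonomic or geometric whenever $R$ is. The same applies to de Rham cohomology along one factor of a product $T'\times T$.

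\subsection{General twists}\label{s4.2}

For invertible functions $u_1,\dots,u_r$ and $a\in\mathbb{Q}^r$, we write $u^a$ for the rank one connection $d+\sum_i a_i\,du_i/u_i$. It has finite monodromy. We say that a statement holds {\em for general $a$} if it holds whenever $a_1$ avoids finitely many cosets of $\mathbb{Z}$, then $a_2$ avoids finitely many cosets which may depend on $a_1$, and so on. Any finite number of such statements can be satisfied simultaneously.

Let $C$ be a smooth connected affine curve with smooth completion $\overline{C}$, and let $X$ be a smooth variety. Let $j:C\times X\to\overline{C}\times X$ be the inclusion and $\pi:C\times X\to X$ the projection. A holonomic module $\cM$ on $C\times X$ is {\em clean} if $j_!\cM\to j_*\cM$ is an isomorphism. In this case $\pi_!\cM=\pi_*\cM$, and this complex is concentrated in degree zero because $\pi$ is affine. The next lemma is known, cf. \cite{LS,GL}.

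\begin{lemma}\label{lemgen}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item\label{gen1} Let $u_1,\dots,u_r$ be invertible functions on $C$ such that each point of $\overline{C}\setminus C$ is a zero or a pole of some $u_i$. If $\cM$ is holonomic, then $\cM\otimes u^a$ is clean for general $a$.
\item\label{gen2} Let $S$ be a smooth variety and $\varphi=(\varphi_1,\dots,\varphi_r):S\to\Gm^r$ a morphism with finite fibers. Let $\cE$ be a holonomic complex on $S$ concentrated in degrees $\geq1$. Then, for general $a$, we have $H^i(S,\cE\otimes\varphi^a)=0$ for all $i\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a local parameter at $p\in\overline{C}\setminus C$. By the existence of $b$-functions, the two extensions of $\cM\otimes z^b$ across $\{p\}\times X$ agree for all $b$ outside finitely many cosets of $\mathbb{Z}$, see \cite[Section~4]{BB3}. Near $p$, the connection $u^a$ is the product of $z^b$, with $b=\sum_ia_i\,\mathrm{ord}_p(u_i)$, and a connection without singularity at $p$. This proves \eqref{gen1}.

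As $\varphi$ has finite fibers, $\varphi_*\cE$ lies in degrees $\geq1$. By the projection formula, we may thus assume that $\varphi$ is the identity. For general $a_1$, all cohomology modules of $\cE\otimes\varphi_1^{a_1}$ are clean with respect to the first factor. So the direct image to $\Gm^{r-1}$ lies in degrees $\geq1$. Now \eqref{gen2} follows by induction on $r$.
\end{proof}

\subsection{A criterion for full faithfulness}\label{s4.3}

Take $X=\cB$. Let $q:C\times C\times\cB\to C\times C$ be the projection, and let $\delta:C\times C\times\cB\to(C\times\cB)^2$ be given by the diagonal of $\cB$. For holonomic modules $\cM$ and $\cM'$ on $C\times\cB$, set
\begin{displaymath}
\cE(\cM,\cM'):=q_*\delta^!(\DD\cM\boxtimes\cM').
\end{displaymath}
Recall that $\RHom(\cN,\cN')$ is the direct image to a point of the $!$-restriction of $\DD\cN\boxtimes\cN'$ to the diagonal. Let $i_c:\{c\}\times\cB\to C\times\cB$ be the inclusion. By base change, the $!$-fiber of $\cE(\cM,\cM')$ at $(c,c')$ is
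\begin{equation}\label{eqfib}
\RHom(i_c^*\cM,\,i_{c'}^!\cM').
\end{equation}
Let $S\subset C\times C$ be the complement of the diagonal. We call the pair $(\cM,\cM')$ {\em separated} if $H^i(S,\cE(\cM,\cM'))=0$ for all $i\leq0$.

\begin{proposition}\label{propff}
Let $\mathcal{C}$ be a $\CC$-linear abelian category whose objects have finite length, and let $\cM$ be an embedding of $\mathcal{C}$ into holonomic $D$-modules on $C\times\cB$. Assume that $\cM(L)$ is clean and $(\cM(L),\cM(L'))$ is separated, for all simple $L$ and $L'$. Then $\pi_*\circ\cM$ is an embedding of $\mathcal{C}$ into holonomic $D$-modules on $\cB$.
\end{proposition}

\begin{proof}
Both assumptions are inherited by extensions, so they hold for all objects. In particular, $\pi_*\circ\cM$ is exact. Let $\cM_1$ and $\cM_2$ be in the image of $\cM$, and set $\cE=\cE(\cM_1,\cM_2)$. By cleanness, $\DD\pi_*\cM_1=\pi_*\DD\cM_1$. The K\"unneth formula and base change now give
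\begin{displaymath}
\Hom(\pi_*\cM_1,\pi_*\cM_2)\cong H^0(C\times C,\cE).
\end{displaymath}
If $\iota:C\to C\times C$ is the diagonal, base change also gives
\begin{displaymath}
\Hom(\cM_1,\cM_2)\cong H^0(C,\iota^!\cE).
\end{displaymath}
In the exact sequence
\begin{displaymath}
H^{-1}(S,\cE)\to H^0(C,\iota^!\cE)\to H^0(C\times C,\cE)\to H^0(S,\cE)
\end{displaymath}
the outer terms vanish. Hence $\pi_*\circ\cM$ preserves the dimensions of morphism spaces, and these are finite. So it annihilates no non-zero object. Being exact, it is faithful, and then it is full by comparison of dimensions.

For simple $L$, the module $j_*\cM(L)=j_{!*}\cM(L)$ is simple. By Mochizuki's theorem \cite{Mo}, the direct image of a semisimple holonomic $D$-module under a projective morphism has semisimple cohomology modules. Thus $\pi_*\cM(L)$ is semisimple. Its endomorphism algebra is $\CC$, so it is simple.
\end{proof}

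\section{Simple transitive $2$-representations and simple modules}\label{s5}

\subsection{The result}\label{s5.1}

\begin{theorem}\label{main}
Let $\g$ be a semisimple Lie algebra and $\bM$ a simple transitive $2$-representation of $\cS$ with apex $\cJ$.
\begin{enumerate}[$($i$)$]
\item\label{main1} There is an exact and fully faithful morphism of $2$-representations from $\oM$ to $\g$-modules which sends simple objects to simple holonomic modules. For any of these simple modules $L$, we have
\begin{equation}\label{eqmain}
\bM\simeq\add\{\theta\, L\,:\,\theta\in\cJ\}.
\end{equation}
\item\label{main2} If $\g$ is simple, then \eqref{eqmain} holds for a simple module $L$ which corresponds to a simple perverse sheaf of geometric origin on $\cB$.
\end{enumerate}
\end{theorem}

If $\cJ=\{\theta_1\}$, then $\bM$ is the cell $2$-representation of this cell and we take the trivial module. So from now on we work in the setup of Subsection~\ref{s3.3}.

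\subsection{Reduction to modules annihilated by $\z$}\label{s5.2}

Let $\Gamma\to G$ be a homomorphism from a finite group. Call a finite set $\Lambda$ of isomorphism classes of infinite dimensional simple holonomic $\g$-modules {\em admissible} if it is stable under $\Gamma$ and contains all composition factors of $\theta_wL$, for $L\in\Lambda$ and $w\in W$. Let $\Mod_\Lambda^\Gamma$ be the $2$-representation on those $(\g,\Gamma)$-modules which are annihilated by $I$ and have a finite composition series over $\g$ with factors in $\Lambda$. It has finitely many simple objects, and they are semisimple over $\g$.

Let $\Gamma'\to G$ be another such homomorphism. A morphism of $2$-representations from $\Mod_\Lambda^\Gamma$ to $(\g,\Gamma')$-modules is called {\em good} if it is exact, preserves simple objects and is fully faithful on the modules annihilated by $\z$.

\begin{lemma}\label{lemgood}
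If $\Psi:\oM\to\Mod_\Lambda^\Gamma$ is an embedding of $2$-representations and $\mathrm{F}$ is good, then $\mathrm{F}\Psi$ is an embedding.
\end{lemma}

\begin{proof}
The functor $\mathrm{F}\Psi$ is exact and preserves simple objects, so it is faithful. Let $P\in\oM$ be projective and $Y\in\oM$ simple. The functor $\mathrm{F}$ commutes with the action of $\mathrm{End}(\theta_1)=Z/I$, and $\z$ annihilates $\Psi Y$. Hence
\begin{displaymath}
\Hom(\mathrm{F}\Psi P,\mathrm{F}\Psi Y)=\Hom(\mathrm{F}(\Psi P/\z\Psi P),\mathrm{F}\Psi Y)=\Hom(\Psi P,\Psi Y)=\Hom(P,Y).
\end{displaymath}
As $\Hom(P,{}_-)$ is exact, induction on the length gives $\dim\Hom(\mathrm{F}\Psi P,\mathrm{F}\Psi Y)\leq\dim\Hom(P,Y)$, for all $Y$. By faithfulness, $\mathrm{F}\Psi$ is thus bijective on morphisms from projective objects. The claim follows by taking projective presentations.
\end{proof}

\subsection{The Whittaker model is holonomic}\label{s5.3}

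We produce $\Sk(V)$ by averaging a module from category $\mathcal{O}$. The first lemma is a version of an argument of Matumoto \cite{Ma}.

\begin{lemma}\label{lemN}
There is an $A$-module $N$, lying in category $\mathcal{O}$ for some Borel subalgebra, such that $N/\m_\chi N\neq0$.
\end{lemma}

\begin{proof}
Interchange the two actions on $A$ by means of the anti-automorphism $x\mapsto-x$ of $\g$. The resulting bimodule still has support $\overline{\OO}$, so ${}_\dagger$ does not annihilate it. This gives $A/\m_{-\chi}A\neq0$. Applying $\lambda(\sqrt{-1})$, we see that the finitely generated right $U$-module $X=A/\m_\chi A$ is non-zero.

By \cite{BB2}, for any non-zero finitely generated module $X$ there is a Borel subalgebra $\mathfrak{b}$, with nilradical $\mathfrak{n}$, such that $X/X\mathfrak{n}\neq0$. Since $XI=0$, the space $X/X\mathfrak{n}$ is annihilated by an ideal of finite codimension in $U(\mathfrak{b}/\mathfrak{n})$, so it has a one-dimensional quotient. Hence $X\otimes_U\Delta\neq0$, for some Verma module $\Delta$ for $\mathfrak{b}$. Take $N=A\otimes_U\Delta$.
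\end{proof}

Let $M=\exp(\m)$, and let $\mu:M\to G$ be the inclusion. We also write $\chi$ for the corresponding homomorphism $M\to\CC$, and $e^{-\chi}$ for the connection $d-d\chi$ on $M$. Fix a cocharacter $\eta:\Gm\to G$, for now arbitrary, and set
\begin{displaymath}
R=\eta^{-1}\cdot(\CC[\Gm]\otimes N),\qquad
\Sigma^i=H^i_{\dR}\big(M,\mu\cdot(e^{-\chi}\otimes R)\big).
\end{displaymath}
These are $D(\Gm)\otimes A$-modules.

\begin{lemma}\label{lemav}
The modules $\Sigma^i$ are Whittaker, and not all of them are zero.
\end{lemma}

\begin{proof}
The forms $\mu^{-1}d\mu$ and $d\chi$ are left invariant. Therefore $M$ acts on the de Rham complex $\Omega^\bullet(M)\otimes R$ by left translations in the first factor. Let $x\in\m$, and let $\xi$ be the corresponding right invariant vector field. The Lie derivative along $\xi$ with respect to our connection equals $(\mathrm{Lie}_\xi\otimes1)+(x-\chi(x))$, where $x$ acts via the twisted action. It is null-homotopic by Cartan's formula. As $\mathrm{Lie}_\xi$ is locally nilpotent, so is the action of $x-\chi(x)$ on $\Sigma^i$.

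The de Rham complex is a bounded complex of injective rational $M$-modules. If it were exact, its subcomplex of invariants would be exact too. But the latter is the Chevalley complex of $\m$ with coefficients in $R\otimes\CC_{-\chi}$. Its top cohomology is $R/\m_\chi R$, which surjects onto $N/\m_\chi N\neq0$ by evaluation at $1\in\Gm$.
\end{proof}

Since $A_\dagger$ is semisimple, we have
\begin{displaymath}
\Sigma^i\cong\bigoplus_VE_{V,i}\otimes\Sk(V),
\end{displaymath}
where $V$ runs through the simple $A_\dagger$-modules and the $E_{V,i}$ are $D(\Gm)$-modules. Fix $V$ and $i$ with $E_{V,i}\neq0$. Let $\Gamma$ and $\Phi$ be given by Proposition~\ref{propW} for this $V$. Let $\Lambda$ be the set of composition factors of the $\g$-modules $\theta_w\Sk(V)=\Phi(\theta_wA)$, where $w\in W$.

\begin{lemma}\label{lemhol}
The module $E_{V,i}$ is holonomic, the set $\Lambda$ is admissible, and $\Phi$ takes values in $\Mod_\Lambda^\Gamma$.
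\end{lemma}

\begin{proof}
The module $\theta_w\Sigma^i$ is obtained from $\theta_wN\in\mathcal{O}$ in the same way as $\Sigma^i$ is obtained from $N$. So it is holonomic, by Subsection~\ref{s4.1}. For $L\in\Lambda$, its subquotient $E_{V,i}\otimes L$ (for suitable $w$) is then holonomic. In particular, $E_{V,i}$ is finitely generated. Since the characteristic variety of an external product is the product of the characteristic varieties, Bernstein's inequality shows that both $E_{V,i}$ and $L$ are holonomic.

The set $\Lambda$ is finite because each $(\theta_wA)_\dagger$ is finite dimensional. On each $L\in\Lambda$ some nilpotent element of $\g$ has a non-zero eigenvalue, so $L$ is infinite dimensional. The remaining claims follow from the definition of $\Lambda$.
\end{proof}

\subsection{Removing the irregular singularities}\label{s5.4}

In this subsection we assume that $\g$ is simple and $|\pi_0(Q)|>2$. Let $\nu$ be as in Lemma~\ref{lemnu}. Since $\lambda(-1)\nu(-1)=1$, there is a cocharacter $\eta$ with $\eta(t^2)=\lambda(t)\nu(t)$. We use this $\eta$ in Subsection~\ref{s5.3}. It commutes with $K$, normalizes $\m$ and satisfies
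\begin{equation}\label{eqeta}
\chi(\Ad(\eta(s))^{-1}x)=s\chi(x).
\end{equation}
Let $E$ be a simple quotient of $E_{V,i}$. For $a\in\mathbb{Q}\setminus\mathbb{Z}$ and a $\g$-module $X$, set
\begin{displaymath}
\mathrm{F}_1(X):=H^1_{\dR}\big(\Gm,\eta\cdot((E\otimes s^a)\otimes X)\big).
\end{displaymath}
As $\eta$ commutes with $K$, this functor also acts on $(\g,\Gamma)$-modules.

\begin{proposition}\label{propreg}
For general $a$, the set $\Lambda'=\mathrm{F}_1(\Lambda)$ is admissible and consists of geometric modules, and $\mathrm{F}_1:\Mod_\Lambda^\Gamma\to\Mod_{\Lambda'}^\Gamma$ is good.
\end{proposition}

\begin{proof}
We first ignore $\Gamma$. Let $\mathcal{C}$ be the category of finite length $U/\z U$-modules with composition factors in $\Lambda$. As $E$ is simple, $\cM(X)=\eta\cdot((E\otimes s^a)\otimes X)$ defines an embedding of $\mathcal{C}$ into holonomic $D$-modules on $\Gm\times\cB$. By Lemma~\ref{lemgen}\eqref{gen1}, the images of the simple objects are clean for general $a$.

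Let $L,L'\in\Lambda$ and $s\neq s'$. Choose $x\in\m$ with $\chi(x)=1$, and let $\alpha:\CC\times\cB\to\cB$ be the action of $\exp(\CC x)$. By \eqref{eqeta}, the element $x-s$ is locally nilpotent on the translate $\eta(s)\cL$. So the pull-back of $\eta(s)\cL$ along $\alpha$ is its external product with an exponential connection of slope $s$, up to a sign independent of $s$. The same holds for $\eta(s')\cL'$ with $s'$. Pull-back along $\alpha$ preserves $\RHom$, and there are no morphisms or extensions between different exponential connections of this form on the line. Hence $\RHom(\eta(s)\cL,\eta(s')\cL')=0$. By \eqref{eqfib}, all $!$-fibers of $\cE(\cM(L),\cM(L'))$ off the diagonal vanish, so this complex is zero there.

Thus Proposition~\ref{propff} applies, and $\mathrm{F}_1$ is an embedding on $\mathcal{C}$. Taking $\Gamma$-invariants, we see that it is fully faithful on equivariant objects of $\mathcal{C}$. It sends a simple equivariant object to one which is semisimple over $\g$ and has only scalar equivariant endomorphisms, hence to a simple one. The corresponding functor $H^0_{\dR}$ vanishes on $\Lambda$ by cleanness, hence on all of $\Mod_\Lambda^\Gamma$. So $\mathrm{F}_1$ is exact, and it commutes with $\cS$ by (T2). Each $L\in\Lambda$ has $\theta_wL\neq0$ for some $w\neq1$. Then $\theta_w\mathrm{F}_1(L)\neq0$, so $\mathrm{F}_1(L)$ is infinite dimensional. This shows that $\Lambda'$ is admissible and $\mathrm{F}_1$ is good.

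It remains to prove that the modules in $\Lambda'$ are geometric. Consider the following module over $D(\Gm\times M)\otimes U$:
\begin{displaymath}
\Xi=(\eta\mu\eta^{-1})\cdot(s^ae^{-\chi}\otimes N).
\end{displaymath}
Compute its de Rham cohomology first along $M$ and then along $\Gm$. By (T1), we find that $H^1_{\dR}(\Gm,\eta\cdot(\Sigma^i\otimes s^a))$ is a submodule of $H^{i+1}_{\dR}(\Gm\times M,\Xi)$. Hence $\mathrm{F}_1(\Sk(V))$ is a subquotient of the latter.

Now use the coordinates $(s,m')$, where $m'=\eta(s)m\eta(s)^{-1}$. The map to $G$ becomes $(s,m')\mapsto m'$. By \eqref{eqeta}, the connection becomes $v=s^ae^{-s\chi(m')}$. We have
\begin{displaymath}
\partial_s(s^{n+1}v)=(a+n+1)s^nv-\chi(m')s^{n+1}v,\qquad n\in\mathbb{Z}.
\end{displaymath}
As $a\notin\mathbb{Z}$, the operator $\partial_s$ on $\CC[\Gm\times M]v$ is injective with cokernel $\CC[M][\chi^{-1}]\chi^{-a}$. Therefore
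\begin{displaymath}
H^{i+1}_{\dR}(\Gm\times M,\Xi)\cong H^i_{\dR}\big(M,\mu\cdot(\CC[M][\chi^{-1}]\chi^{-a}\otimes N)\big).
\end{displaymath}
This module is geometric, since $N\in\mathcal{O}$ and $a$ is rational. The same computation for $\theta_wN$ shows that $\mathrm{F}_1(\theta_w\Sk(V))$ is geometric, for every $w$. The claim follows by exactness of $\mathrm{F}_1$.
\end{proof}

\subsection{Removing the finite group}\label{s5.5}

Here $\g$ is again an arbitrary semisimple Lie algebra.

\begin{proposition}\label{propgrp}
Let $\Gamma\to G$ be a homomorphism from a finite group and $\Lambda$ a non-empty admissible set. Then there is a good functor $\mathrm{F}_2$ from $\Mod_\Lambda^\Gamma$ to holonomic $\g$-modules. If $\Lambda$ consists of geometric modules, then all values of $\mathrm{F}_2$ are geometric.
\end{proposition}

\begin{proof}
{\em Step 1: general translates.} For $L\in\Lambda$, let $\mathrm{Sing}(L)\subset\cB$ be the set of points near which $\cL$ is not coherent over $\mathcal{O}_{\cB}$. It is a proper closed subset, and it is non-empty because $L$ is infinite dimensional. Let $G'\subset G$ be the set of all $g$ such that $g\,\mathrm{Sing}(L)\subset\mathrm{Sing}(L')$, for some $L,L'\in\Lambda$. As $G$ is irreducible and acts transitively on $\cB$, the set $G'$ is closed and proper. We have
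\begin{equation}\label{eqhom}
\Hom(g\cL,\cL')=0\quad\text{ for all } g\notin G'\text{ and }L,L'\in\Lambda.
\end{equation}

{\em Step 2: the curve.} In a faithful right representation of $\Gamma$, choose a non-empty $\Gamma$-stable affine open subset $T$ on which the action is free. Then $\Gamma$ acts freely on the right on $G\times T$. Embed the quotient as a closed subvariety of an affine space and intersect it with a generic affine subspace of codimension $\dim(G\times T)-1$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo}, the result is a smooth affine curve $C$ whose preimage $\widetilde{C}\subset G\times T$ is irreducible. So $\widetilde{C}\to C$ is a connected \'etale $\Gamma$-covering, and the first projection $\gamma:\widetilde{C}\to G$ satisfies $\gamma(ck)=\gamma(c)k$, for $k\in\Gamma$.

We may multiply $\gamma$ on the left by any morphism $C\to G$. Since $G$ is generated by root subgroups, such a morphism can take prescribed values at two given points. Thus we can arrange that $\gamma(c')^{-1}\gamma(c)\notin G'$ for one pair $(c,c')$. This then holds on a dense open subset of $\widetilde{C}\times\widetilde{C}$.

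Choose non-constant generators $f_1,\dots,f_n$ of $\CC[C]$ and remove from $C$ the zeros of all $f_l(f_l-1)$. Let $u_1,\dots,u_{2n}$ be the functions $f_l$ and $f_l-1$. They satisfy the assumption of Lemma~\ref{lemgen}\eqref{gen1}. On the complement $S$ of the diagonal in $C\times C$, consider
\begin{displaymath}
\varphi:S\to\Gm^{2n},\qquad\varphi(c,c')=\big(u_l(c')/u_l(c)\big)_l.
\end{displaymath}
This map has finite fibers. Indeed, for $c\neq c'$, there is $l$ such that both $\sigma=f_l(c')/f_l(c)$ and $\tau=(f_l(c')-1)/(f_l(c)-1)$ differ from $1$. The equation $(\sigma-\tau)f_l(c)=1-\tau$ then determines $f_l(c)$, and hence $f_l(c')$, in terms of $\varphi(c,c')$.

{\em Step 3: descent.} For $X\in\Mod_\Lambda^\Gamma$, view $\gamma\cdot(\CC[\widetilde{C}]\otimes X)$ as a space of functions $v:\widetilde{C}\to X$. The formula $(kv)(c)=k\,v(ck)$ defines an action of $\Gamma$ which commutes with $\g$ and with the connection. Let $\cM(X)$ be the $D(C)\otimes U$-module of invariants. The functor $\cM$ is exact, and it commutes with $\cS$ by (T2).

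As $\widetilde{C}$ is connected, $\CC[\widetilde{C}]$ is a simple $D(\widetilde{C})$-module with only scalar endomorphisms. So $X\mapsto\CC[\widetilde{C}]\otimes X$ is bijective on morphisms and on submodules. By \'etale descent, $\cM$ restricts to an embedding of the objects annihilated by $\z$ into holonomic $D$-modules on $C\times\cB$.

{\em Step 4: a bound on degrees.} Let $L$ and $L'$ be simple in $\Mod_\Lambda^\Gamma$, and set $\cE=\cE(\cM(L),\cM(L'))$. We claim that $\cE$ is concentrated in degrees $\geq1$. By \eqref{eqfib} and (T3), the $!$-fiber of $\cE$ at the image of $(c,c')\in\widetilde{C}\times\widetilde{C}$ is
\begin{displaymath}
\RHom(\gamma(c)\cL[1],\gamma(c')\cL'[-1])=\RHom(\gamma(c)\cL,\gamma(c')\cL')[-2].
\end{displaymath}
This always lies in degrees $\geq2$. By \eqref{eqhom} and Step~2, it lies in degrees $\geq3$ on a dense open subset.

Suppose that $\cE\neq0$. Let $b$ be the lowest degree in which it has cohomology, and let $d$ be the dimension of the support of this cohomology module. At a generic point of a $d$-dimensional component of this support, the $!$-fiber of $\cE$ is non-zero in degree $b+d$. If $d=2$, we get $b+2\geq3$. If $d\leq1$, we get $b+1\geq2$. This proves the claim.

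{\em Step 5: integration.} On $S$ we have
\begin{displaymath}
\cE(\cM(L)\otimes u^a,\cM(L')\otimes u^a)\cong\cE\otimes\varphi^a.
\end{displaymath}
There are only finitely many simple objects. By Lemma~\ref{lemgen} and Step~4, we can therefore choose $a\in\mathbb{Q}^{2n}$ such that all $\cM(L)\otimes u^a$ are clean and all pairs of them are separated. Set
\begin{displaymath}
\mathrm{F}_2(X):=H^1_{\dR}(C,\cM(X)\otimes u^a).
\end{displaymath}
By Proposition~\ref{propff}, this is an embedding on the objects annihilated by $\z$. The functor $H^0_{\dR}(C,\cM({}_-)\otimes u^a)$ vanishes on simple objects, hence on all objects, so $\mathrm{F}_2$ is exact on $\Mod_\Lambda^\Gamma$. It commutes with $\cS$, and thus it is good.

Finally, $\mathrm{F}_2(X)$ is a direct summand of $H^1_{\dR}(\widetilde{C},\gamma\cdot(u^a\otimes X))$. As $u^a$ has finite monodromy, this module is geometric if $X$ is.
\end{proof}

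\subsection{Proof of Theorem~\ref{main}}\label{s5.6}

Take $\eta$ trivial in Subsection~\ref{s5.3}. By Proposition~\ref{propW} and Lemma~\ref{lemhol}, we have an embedding of $2$-representations $\Phi:\oM\to\Mod_\Lambda^\Gamma$ with $\Lambda$ admissible. By Proposition~\ref{propgrp} and Lemma~\ref{lemgood}, the functor $\Psi=\mathrm{F}_2\Phi$ is an embedding of $\oM$ into holonomic $\g$-modules.

Let $Y\in\oM$ be simple. It is a quotient of $\theta A$, for some $\theta\in\cJ$. By adjunction, $\theta^{\star}Y\neq0$, where $\theta^{\star}\in\cJ$ is the adjoint of $\theta$. By (R2), the category $\add\{\theta Y:\theta\in\cJ\}$ is thus a non-zero $\cS$-stable subcategory of $\bM$. By transitivity, it equals $\bM$. Applying $\Psi$ gives \eqref{eqmain} for $L=\Psi(Y)$. This proves claim~\eqref{main1}.

Now let $\g$ be simple. If $|\pi_0(Q)|\leq2$, then $\bM$ is a cell $2$-representation by (R3). In this case \eqref{eqmain} holds for a simple highest weight module, see \cite[Subsection~7.1]{MM1}, and this module corresponds to the intersection cohomology complex of a Schubert variety. If $|\pi_0(Q)|>2$, take $\eta$ as in Subsection~\ref{s5.4} and apply Proposition~\ref{propgrp} to the set $\Lambda'$ from Proposition~\ref{propreg}. By two applications of Lemma~\ref{lemgood}, the functor $\Psi=\mathrm{F}_2\mathrm{F}_1\Phi$ is an embedding of $\oM$ into geometric modules. The argument of the previous paragraph gives \eqref{eqmain}, which proves claim~\eqref{main2}. \qed

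\subsection{An example in type $G_2$}\label{s5.7}

Let $s$ and $t$ be the simple reflections in type $G_2$, in either order. The orbit construction gives a non-cell simple transitive $2$-representation whose underlying algebra is the zigzag algebra of type $D_4$, with the central vertex colored by $s$, see \cite{KMMZ,MT}. Here $\pi_0(Q)=S_3$. The above proof therefore yields four pairwise non-isomorphic simple geometric modules $L_0,L_1,L_2,L_3$ with the following properties, where $i=1,2,3$:
\begin{itemize}
\item $\theta_sL_0$ has top and socle $L_0$ and middle layer $L_1\oplus L_2\oplus L_3$;
\item $\theta_tL_i$ is uniserial with factors $L_i$, $L_0$, $L_i$;
\item $\theta_tL_0=\theta_sL_i=0$.
\end{itemize}

\end{document}
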